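# Hiding the action in the past: a short proof of the Wu–Zhang theorem on closed-loop McKean–Vlasov control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang proved that the value function of a path-dependent McKean–Vlasov control problem with closed-loop controls is continuous and is a viscosity solution of the HJB master equation. We give a short proof. It rests on one observation: if the past path has an atomless law, then any action becomes a function of that path after an arbitrarily small perturbation that preserves the law. The driving noise never has to be recovered from the state. As a result, nondegeneracy of the volatility can be weakened to the existence of one action with nonzero volatility.

## 1. Introduction

Wu and Zhang [WZ] introduced viscosity solutions for path-dependent master equations. Their paper culminates in the theorem that the closed-loop value function $V$ is continuous and is a viscosity solution of the HJB master equation [WZ, Theorems 5.7 and 5.8]. This is the theorem proved here. Their functional Itô formula and their conditional comparison principle are separate results, which we neither use nor reprove.

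The hard part is continuity. A feedback is only measurable, so it cannot simply be reused at a nearby initial law. Moreover, all the mass in an atom must take the same action, whereas a nearby law may allow that mass to split. With a single decision time, the value can indeed be discontinuous [WZ, Example 5.6].

### Previous results

The only proof I know in this generality is the original one. Its continuity part [WZ, Section 5.3] has four stages.

1. An auxiliary value $V_0$ is introduced, whose controls see the initial path at finitely many times. A coupling is constructed for these finite-dimensional marginals (Lemma 5.11).
2. The Brownian motion is recovered from the state by inverting the volatility. It is used to simulate a second system with a time delay, and the time-shifted systems are compared (Lemma 5.13).
3. The identity $V=V_0$ is proved by path interpolation and a recursive application of Lusin's theorem (Lemma 5.14).
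4. Continuity in time is deduced by dynamic programming.

The viscosity property is then proved through a characterization by semijets.

Related work treats other classes of controls or other models. Lacker [L] and Djete [D] compare open-loop and feedback formulations in Markovian settings. Djete, Possamaï and Tan [DPT] prove the equivalence of weak and strong open-loop formulations. Cosso, Gozzi, Kharroubi, Pham and Rosestolato [CGKPR] prove law invariance and a viscosity property for the path-dependent open-loop problem. Bokanowski, Chassagneux, Li and Reisinger [BCLR] compare open-loop and feedback controls for an Euler scheme with uncontrolled volatility.

### What is new

We replace the four stages by a short induction on the number of decision times (Proposition 4). At each decision time, the induction encodes the action in the past of the state. There is no auxiliary value $V_0$, discretization of paths, recovery of the noise, time shift, or approximation of feedbacks by continuous maps. Both viscosity inequalities then follow from one expansion, without semijets.

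The proof also gives more:

- The volatility may be rectangular and degenerate. It only has to be nonzero for one action.
- Continuity of $V$ needs no continuity of the coefficients in time or in the action.
- The closed-loop and open-loop values coincide. In [WZ, Remark 5.9], this is deduced under the assumption that a comparison principle holds.

Two ingredients are borrowed. The cell-by-cell isomorphism in Lemma 2 is the classical device for proving density of Monge couplings; see Beiglböck and Lacker [BL, Section 2.2] and the references there to Ambrosio, Gangbo and Pratelli. Waiting for a short time to gain randomness is an idea of [WZ]. The new step is to apply the isomorphism to the controlled path itself, inside a dynamic programming induction.

Besides elementary Itô calculus and basic facts about couplings, we use one classical result.

**Isomorphism theorem** [K, Theorem 17.41]. *Given atomless probability measures on two standard Borel spaces, there is a Borel bijection between the spaces, with Borel inverse, that carries the first measure to the second.*

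## 2. Setting and statement

Let $\Omega=C([0,T];\mathbb R^d)$, with the supremum norm $\|\cdot\|$. Let $\mathcal P_2$ be the set of square-integrable laws on $\Omega$, with the Wasserstein distance $W_2$. Write $\omega_{[t]}=\omega_{t\wedge\cdot}$ for the stopped path, and $\mu_{[t]}$ for its law under $\mu$. Put
$$
m_2(\mu)=W_2(\mu,\delta_0),\qquad
D\big((t,\mu),(s,\nu)\big)=\big(|t-s|+W_2(\mu_{[t]},\nu_{[s]})^2\big)^{1/2}.
$$
Continuity on $[0,T]\times\mathcal P_2$ refers to the pseudometric $D$. For a random path $\xi$, write $\mathcal L_\xi$ for its law and $\|\xi\|_2=(\mathbb E\|\xi\|^2)^{1/2}$.

The action set $A$ is a nonempty Borel subset of a Polish space. The coefficients $b,\sigma,f$ are Borel functions of $(t,\omega,\mu,a)$ with values in $\mathbb R^d$, $\mathbb R^{d\times m}$ and $\mathbb R$. They are non-anticipative: they depend on $(\omega,\mu)$ only through $(\omega_{[t]},\mu_{[t]})$. The terminal reward is $g:\Omega\times\mathcal P_2\to\mathbb R$.

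Give $\Omega\times\mathcal P_2$ the sum metric. Assumption 5.1 of [WZ] consists of the following conditions, where $\rho_0$ is a modulus of continuity.

**(A1)** The functions $b,\sigma$ are bounded, and Lipschitz in $(\omega,\mu)$ uniformly in $(t,a)$. The function $f(t,0,\delta_0,a)$ is bounded. The functions $g$ and $f(t,\cdot,\cdot,a)$ have modulus of continuity $\rho_0$.

**(A2)** Each $\psi\in\{b,\sigma,f\}$ is continuous in $a$, and for $t<s$,
$$
|\psi(s,\omega_{[t]},\mu_{[t]},a)-\psi(t,\omega,\mu,a)|
\le C\big(1+\|\omega_{[t]}\|+m_2(\mu_{[t]})\big)\rho_0(s-t).
$$

**(A3)** The matrix $\sigma\sigma^\top$ is positive definite.

We replace (A3) by the weaker condition

**(N)** There is $a_0\in A$ such that $\sigma(t,\omega,\mu,a_0)\ne0$ for all $(t,\omega,\mu)$.

Condition (A1) is assumed throughout.

### The control problem

A *basis* is a filtered probability space with an $m$-dimensional Brownian motion $B$. Its filtration $(\mathcal G_r)$ may be larger than that of $B$. An *initial path at $t$* is a square-integrable, $\mathcal G_t$-measurable random path $\xi$ with $\xi=\xi_{[t]}$ a.s.

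A *control* is a progressively measurable $A$-valued process $\beta$. It is a *step control* if it is constant in time on each interval $[t_i,t_{i+1})$ of a finite deterministic partition. By Picard iteration, the equation
$$
X_u=\xi_u+\int_t^{u\vee t}b(r,X,\mathcal L_X,\beta_r)\,dr
+\int_t^{u\vee t}\sigma(r,X,\mathcal L_X,\beta_r)\,dB_r \tag{1}
$$
has a unique solution. Its reward is
$$
I(t,\xi,\beta)=\mathbb E\Big[g(X,\mathcal L_X)+\int_t^T f_r\,dr\Big].
$$
Here and below, $f_r=f(r,X,\mathcal L_X,\beta_r)$ denotes the running reward of the system under consideration.

A *feedback* $\alpha\in\mathcal A_t$ consists of a partition $t=t_0<\dots<t_n=T$ and Borel maps $h_i:\Omega\to A$. It prescribes the action
$$
\beta_r=h_i(X_{[t_i]}),\qquad t_i\le r<t_{i+1}.
$$
Equation (1) is then solved one interval at a time, and the resulting $\beta$ is a step control.

Suppose $\mathcal L_\xi=\mu_{[t]}$. Since $\xi$ is independent of the later increments of $B$, the Picard construction shows that the law $P^{t,\mu,\alpha}$ of $X$ and the reward $J(t,\mu,\alpha)$ depend only on $(t,\mu_{[t]},\alpha)$. The closed-loop value function of [WZ, Section 5.2] is
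$$
V(t,\mu)=\sup_{\alpha\in\mathcal A_t}J(t,\mu,\alpha).
$$
In particular, $V(T,\mu)=\int g(\omega,\mu)\,\mu(d\omega)$.

### Viscosity solutions

We recall Definitions 4.2 and 4.4 of [WZ]. For $L>0$, let $\mathcal P_L(t,\mu)$ be the set of laws $P$, with $P_{[t]}=\mu_{[t]}$, of processes that are Itô processes on $[t,T]$ with drift $\tilde b$ and volatility $\tilde\sigma$ satisfying $|\tilde b|\le L$ and $\frac12|\tilde\sigma|^2\le L$.

A *test function* at $(t,\mu)$, where $t<T$, is a continuous function $\varphi$ on some set $[t,t+\delta_0]\times\mathcal P_L(t,\mu)$ with $0<\delta_0\le T-t$. It comes with continuous non-anticipative derivatives
$$
\partial_t\varphi(r,P),\qquad Z=\partial_\mu\varphi(r,P,\omega),\qquad
\Gamma=\partial_\omega\partial_\mu\varphi(r,P,\omega).
$$
The first is bounded, and $|Z|+|\Gamma|\le C(1+\|\omega\|)$ holds $P$-a.s., with $C$ independent of $(r,P)$. As part of the definition, these derivatives satisfy
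$$
\varphi(s,P)-\varphi(t,\mu)=\int_t^s\partial_t\varphi\,dr+
\mathbb E^P\Big[\int_t^s Z\cdot dX_r+\frac12\int_t^s\Gamma:d\langle X\rangle_r\Big], \tag{2}
$$
where $X$ is the canonical process. Put
$$
K(r,P,\omega,a)=\partial_t\varphi+b\cdot Z+\tfrac12\sigma\sigma^\top:\Gamma+f,
$$
with the coefficients evaluated at $(r,\omega,P,a)$ and the derivatives at $(r,P,\omega)$. The HJB master operator is
$$
\mathcal M\varphi(t,\mu)=\int\sup_{a\in A}K(t,\mu,\omega,a)\,\mu(d\omega).
$$

A continuous function $V$ is an *$L$-viscosity solution* of $\mathcal MV=0$ if, for every $(t,\mu)$ and every test function with $\varphi(t,\mu)=V(t,\mu)$,
$$
\varphi\ge V\ \Longrightarrow\ \mathcal M\varphi(t,\mu)\ge0,
\qquad
\varphi\le V\ \Longrightarrow\ \mathcal M\varphi(t,\mu)\le0.
$$
The inequalities between $\varphi$ and $V$ are understood on the domain of $\varphi$.

**Theorem.** *Assume (A1) and (N).*

**(a)** *There is a constant $C$ such that, for all $t\le s$ and $\mu,\nu\in\mathcal P_2$,*
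$$
|V(t,\mu)-V(s,\nu)|\le C\rho_0\big(D((t,\mu),(s,\nu))\big)+C\big(1+m_2(\mu_{[t]})\big)(s-t).
$$
*If $f$ is bounded, the term $m_2(\mu_{[t]})$ can be omitted, and $V$ is uniformly continuous.*

**(b)** *If (A2) also holds, then $V$ is an $L$-viscosity solution of $\mathcal MV=0$ for every $L$ that bounds $|b|$ and $\frac12|\sigma|^2$.*

Since (A3) implies (N), this contains Theorems 5.7 and 5.8 of [WZ].

## 3. Two routine facts

**Dynamic programming.** For $t\le\tau\le T$,
$$
V(t,\mu)=\sup_{\alpha\in\mathcal A_t}\Big\{\mathbb E\int_t^\tau f_r\,dr+V(\tau,P^{t,\mu,\alpha})\Big\}. \tag{3}
$$
Indeed, uniqueness in (1) gives
$$
J(t,\mu,\alpha)=\mathbb E\int_t^\tau f_r\,dr+J\big(\tau,P^{t,\mu,\alpha},\alpha|_{[\tau,T]}\big).
$$
The tail $\alpha|_{[\tau,T]}$ belongs to $\mathcal A_\tau$. It can be replaced by any element of $\mathcal A_\tau$ without changing the system before $\tau$. Taking the supremum over the tail first gives (3).

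**Stability.** The second fact is the usual Gronwall estimate for two systems driven by the same control process.

**Lemma 1.** *Let $t\le s\le\tau\le T$. On one basis, let $\xi$ and $\eta$ be initial paths at $t$ and $s$, and let $\beta,\gamma$ be controls that agree on $[\tau,T]$. Put $e=(\|\xi-\eta\|_2^2+\tau-t)^{1/2}$. Then*
$$
|I(t,\xi,\beta)-I(s,\eta,\gamma)|\le C\rho_0(e)+C(1+\|\xi\|_2)(\tau-t).
$$
*The constant depends only on $T$ and the data in (A1). If $f$ is bounded, the term $\|\xi\|_2$ can be omitted, with $C$ depending also on the bound.*

*Proof.* We may assume $e>0$. Any two points $p,p'$ of $\Omega\times\mathcal P_2$ are joined by a segment: interpolate the two paths linearly, and do the same with an optimal coupling of the two laws. Cutting this segment into pieces of length at most $e$ gives
$$
|\psi(p)-\psi(p')|\le\big(1+\operatorname{dist}(p,p')/e\big)\rho_0(e)
\quad\text{for }\psi=g\text{ or }f(r,\cdot,\cdot,a). \tag{4}
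$$
This holds for every $e>0$. In particular, $f$ and $g$ have linear growth, uniformly in $(r,a)$.

Let $X$ and $Y$ be the two states. Since $b$ and $\sigma$ are bounded,
$$
\|X_{[\tau]}-\xi\|_2+\|Y_{[\tau]}-\eta\|_2\le C\sqrt{\tau-t}. \tag{5}
$$
For $u\ge\tau$, Doob's inequality and the Lipschitz condition therefore give
$$
\|X_{[u]}-Y_{[u]}\|_2^2\le Ce^2+C\int_\tau^u\|X_{[r]}-Y_{[r]}\|_2^2\,dr.
$$
By Gronwall's lemma, $W_2(\mathcal L_X,\mathcal L_Y)\le\|X-Y\|_2\le Ce$.

Now replace $(Y,\mathcal L_Y)$ by $(X,\mathcal L_X)$ in the formula for $I(s,\eta,\gamma)$. By (4), this changes its value by at most $C\rho_0(e)$. The remaining difference is
$$
\mathbb E\int_t^\tau f(r,X,\mathcal L_X,\beta_r)\,dr-\mathbb E\int_s^\tau f(r,X,\mathcal L_X,\gamma_r)\,dr.
$$
Its absolute value is at most $C(1+\|\xi\|_2)(\tau-t)$, and at most $C(\tau-t)$ if $f$ is bounded. ∎

## 4. Continuity

**Lemma 2 (hiding an action).** *Let $\xi$ be a random path with atomless law, let $a$ be an $A$-valued random variable, and let $\varepsilon>0$. There are a random path $\xi'$, which is a Borel function of $(\xi,a)$, and a Borel map $h:\Omega\to A$ such that*
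$$
\mathcal L_{\xi'}=\mathcal L_\xi,\qquad \|\xi'-\xi\|\le\varepsilon,\qquad a=h(\xi')\quad\text{a.s.}
$$

*Proof.* Partition $\Omega$ into countably many Borel cells $E_k$ of diameter at most $\varepsilon$. Consider a cell with $\mathbb P(\xi\in E_k)>0$. Conditionally on $\{\xi\in E_k\}$, both $(\xi,a)$ and $\xi$ have atomless laws. The isomorphism theorem gives a Borel isomorphism $\Phi_k:E_k\times A\to E_k$ carrying the first conditional law to the second.

Set $\xi'=\Phi_k(\xi,a)$ on $\{\xi\in E_k\}$, and let $h$ be the second component of $\Phi_k^{-1}$ on $E_k$. On null cells, take $\xi'=\xi$ and $h$ constant. Then $\xi'$ lies in the same cell as $\xi$, has the same conditional law there, and satisfies $h(\xi')=a$ a.s. ∎

**Lemma 3 (noise removes atoms).** *Assume (N). If $X$ solves (1) with $\beta=a_0$ on $[t,\tau)$, where $\tau>t$, then $X_{[\tau]}$ has an atomless law.*

*Proof.* Fix $\omega\in\Omega$. Let $\Delta_j$ denote increments along the uniform partition of $[t,\tau]$ into $n$ intervals, and put $S_n=\sum_j\Delta_j\omega\cdot\Delta_jX$. This is the integral of a deterministic step function against $dX$. Hence
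$$
(\mathbb E S_n^2)^{1/2}\le C\max_j|\Delta_j\omega|\longrightarrow0.
$$
On the event $\{X_{[\tau]}=\omega\}$, however, $S_n$ equals $\sum_j|\Delta_jX|^2$. The latter converges in probability to $\int_t^\tau|\sigma(r,X,\mathcal L_X,a_0)|^2dr>0$. So the event is null. ∎

The next proposition is the heart of the proof. It says that information beyond the state path does not increase the value.

**Proposition 4.** *Let $\xi$ be an initial path at $t$, on any basis. Suppose that $\mathcal L_\xi$ is atomless or that (N) holds. Then*
$$
V(t,\mathcal L_\xi)=\sup\{I(t,\xi,\beta):\beta\text{ is a step control}\}.
$$

*Proof.* Every feedback generates a step control. It therefore suffices to prove, for every step control $\beta$, that
$$
I(t,\xi,\beta)\le V(t,\mathcal L_\xi). \tag{6}
$$
For $t=T$ this is an equality. For $t<T$ we use the following observation.

$(*)$ *Suppose $\beta=h(\xi)$ on $[t,\tau)$ for a Borel map $h$, and let $X$ be the state. If (6) holds for $(\tau,X_{[\tau]},\beta)$, then it holds for $(t,\xi,\beta)$.*

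Indeed, $X$ is driven by a feedback up to time $\tau$, so (3) gives
$$
I(t,\xi,\beta)=\mathbb E\int_t^\tau f_r\,dr+I(\tau,X_{[\tau]},\beta)
\le\mathbb E\int_t^\tau f_r\,dr+V(\tau,\mathcal L_X)\le V(t,\mathcal L_\xi).
$$

*Atomless initial laws.* We prove (6) by induction on the number of steps of $\beta$ in $[t,T]$, for all $t$ and all atomless initial paths at once. The case of zero steps is $t=T$.

Let $[t,\tau)$ be the first step. Apply Lemma 2 to $\xi$ and $a=\beta_t$. The resulting path $\xi'$ is $\mathcal G_t$-measurable and has the same law as $\xi$, so it is an initial path at $t$. Moreover, $\beta=h(\xi')$ on $[t,\tau)$.

Let $X'$ be the state started from $\xi'$ with the same control process $\beta$. The law of $X'_{[\tau]}$ is atomless, because $X'_{[\tau]}$ determines $X'_{[t]}=\xi'$. The induction hypothesis therefore applies to $(\tau,X'_{[\tau]},\beta)$. By Lemma 1 and $(*)$,
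$$
I(t,\xi,\beta)\le I(t,\xi',\beta)+C\rho_0(\varepsilon)\le V(t,\mathcal L_\xi)+C\rho_0(\varepsilon).
$$
Letting $\varepsilon\downarrow0$ completes the induction.

*General initial laws, under (N).* For $\tau\in(t,T]$, let $\beta^\tau$ equal $a_0$ on $[t,\tau)$ and $\beta$ elsewhere. By Lemma 3, the corresponding state stopped at $\tau$ has an atomless law. The atomless case and $(*)$ give $I(t,\xi,\beta^\tau)\le V(t,\mathcal L_\xi)$. By Lemma 1, the left side tends to $I(t,\xi,\beta)$ as $\tau\downarrow t$. ∎

**Proof of Theorem (a).** Choose a basis on which $\mathcal G_0$ carries an optimal coupling $(\xi,\eta)$ of $\mu_{[t]}$ and $\nu_{[s]}$. By Proposition 4, both values are suprema over the step controls on this basis. Hence
$$
|V(t,\mu)-V(s,\nu)|\le\sup_\beta|I(t,\xi,\beta)-I(s,\eta,\beta)|.
$$
Apply Lemma 1 with $\gamma=\beta$ and $\tau=s$, for which $e=D((t,\mu),(s,\nu))$. ∎

## 5. The viscosity property

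**Proof of Theorem (b).** By (a), $V$ is continuous. Fix $t<T$ and a test function $\varphi$ at $(t,\mu)$. We may assume $\mu=\mu_{[t]}$, so that $\mu\in\mathcal P_L(t,\mu)$.

Fix a basis and an initial path $\xi$ with law $\mu$. For $\alpha\in\mathcal A_t$, let $X^\alpha$ be the state, $\beta^\alpha$ its action process, and $P^\alpha\in\mathcal P_L(t,\mu)$ its law. We claim that, as $\delta\downarrow0$,
$$
\sup_{\alpha\in\mathcal A_t}\Big\{\mathbb E\int_t^{t+\delta}f_r\,dr+\varphi(t+\delta,P^\alpha)\Big\}-\varphi(t,\mu)
=\delta\,\mathcal M\varphi(t,\mu)+o(\delta). \tag{7}
$$
This implies (b). By (3), the left side vanishes when $\varphi$ is replaced by $V$. So if $\varphi(t,\mu)=V(t,\mu)$, the left side is nonnegative when $\varphi\ge V$ and nonpositive when $\varphi\le V$. Dividing by $\delta$ gives both viscosity inequalities.

To prove (7), insert (1) into (2). The $dB$ integral has mean zero, because $\sigma$ is bounded and $Z$ has linear growth. Thus the left side of (7) equals
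$$
\sup_\alpha\int_t^{t+\delta}\mathbb E\,K(r,P^\alpha,X^\alpha,\beta^\alpha_r)\,dr. \tag{8}
$$

We may freeze the first three arguments of $K$, because
$$
\lim_{r\downarrow t}\ \sup_\alpha\ \mathbb E\sup_{a\in A}\big|K(r,P^\alpha,X^\alpha,a)-K(t,\mu,\xi,a)\big|=0. \tag{9}
$$
The inner supremum is measurable, since $K$ is continuous in $a$ and $A$ is separable. To check (9), take any $r_n\downarrow t$ and any $\alpha_n\in\mathcal A_t$. By (5),
$$
\|X^{\alpha_n}_{[r_n]}-\xi\|_2\to0,\qquad D\big((r_n,P^{\alpha_n}),(t,\mu)\big)\to0.
$$
Along this sequence the derivatives of $\varphi$ converge in probability, since they are continuous and non-anticipative. By (A1) and (A2), so do $b,\sigma,f$, uniformly in $a$. Hence the inner supremum in (9) tends to zero in probability. It is bounded in $L^2$ by the growth conditions, so its expectation tends to zero. This proves (9).

Up to $o(\delta)$, expression (8) therefore equals
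$$
\sup_\alpha\int_t^{t+\delta}\mathbb E\,K(t,\mu,\xi,\beta^\alpha_r)\,dr.
$$
This is at most $\delta\,\mathcal M\varphi(t,\mu)$. For the reverse inequality, fix $\varepsilon>0$ and a dense sequence $(a_j)_{j\ge1}$ in $A$. Let $h(\omega)$ be the first $a_j$ such that
$$
K(t,\mu,\omega,a_j)>\sup_aK(t,\mu,\omega,a)-\varepsilon.
$$
The map $h$ is Borel, and the one-step feedback $h$ attains at least $\delta(\mathcal M\varphi(t,\mu)-\varepsilon)$. Letting $\varepsilon\downarrow0$ proves (7). ∎

## 6. Consequences

This section is not needed for the theorem.

**Corollary 5 (closed loop equals open loop).** *Assume (A1), (N), and continuity of $b,\sigma,f$ in $a$. On every basis, $V(t,\mathcal L_\xi)=\sup_\beta I(t,\xi,\beta)$, where the supremum is over all progressively measurable controls.*

*Proof.* Every control $\beta$ is a limit, in $dr\otimes d\mathbb P$-measure, of step controls $\beta^n$ [Kr, Lemma 3.2.6]. Let $X$ and $X^n$ be the corresponding states. Gronwall's lemma and bounded convergence give
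$$
\|X^n-X\|_2^2\le C\,\mathbb E\int_t^T\big|(b,\sigma)(r,X,\mathcal L_X,\beta^n_r)-(b,\sigma)(r,X,\mathcal L_X,\beta_r)\big|^2dr\longrightarrow0.
$$
By (4) and dominated convergence, $I(t,\xi,\beta^n)\to I(t,\xi,\beta)$. Now apply Proposition 4. ∎

The next statement is Theorem 5.15 of [WZ], under our weaker assumptions.

**Corollary 6 (state dependence).** *Assume (A1) and (N). Suppose that $b,\sigma,f$ depend on $(\omega,\mu)$ only through the current state and its law, and that $g$ depends only on the terminal state and its law. Then $V(t,\mu)$ depends on $\mu$ only through its time-$t$ marginal.*

*Proof.* If $\mu$ and $\nu$ have the same time-$t$ marginal, glue them along it. This gives initial paths $\xi\sim\mu_{[t]}$ and $\eta\sim\nu_{[t]}$ with $\xi_t=\eta_t$. For every step control, the two states agree on $[t,T]$, so the rewards agree. Apply Proposition 4. ∎

**Condition (N) cannot simply be dropped.** Take $d=1$, $A=[-1,1]$, $b=a$, $\sigma=f=0$, and
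$$
g(\omega,\mu)=\Big|\omega_T-\int\omega'_T\,\mu(d\omega')\Big|.
$$
Conditions (A1) and (A2) hold. Starting from the zero path, every feedback produces a deterministic state, so the value at time $0$ is $0$. Starting from the uniform law on the two constant paths $\pm\varepsilon$, the feedback $\operatorname{sign}(\omega_0)$ earns $T+\varepsilon$. Thus $V$ is discontinuous.
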